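\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the h-principle for open relations\\
invariant under foliated isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertelson proved the parametric h-principle for open, foliated invariant
differential relations on foliated manifolds that carry a suitably generic
exhaustion function without leafwise local maxima. We give a short,
self-contained proof, which uses neither singularity theory nor gradient
flows. It shows that genericity is superfluous: the function need only be
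continuous.
\end{abstract}

\section*{Introduction}

The main result of Bertelson's paper \cite{B} is the following foliated
version of Gromov's h-principle for open manifolds \cite{Gv69}.

\begin{thm}[Bertelson]\label{old}
Let $(M,\F)$ be an open foliated manifold. Then the parametric h-principle
holds for every differential relation over $M$ which is open and foliated
invariant.
\end{thm}

The vocabulary concerning relations is recalled in Section~\ref{defs}.
Openness of $(M,\F)$ means that some smooth function $f:M\to[0,\infty)$
\begin{enumerate}
\item[a)] is proper,
\item[b)] has no leafwise local maximum, that is, every neighborhood of a
point $x$ in its leaf contains a point $y$ with $f(y)>f(x)$,
\item[c)] is \emph{$\F$-generic}, a transversality condition on $j^1f$ and
$j^2f$.
\end{enumerate}
It would not be enough to assume that the leaves are noncompact \cite{Bf}.
We do not spell out c), because we prove the following stronger statement.

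\begin{thm}\label{main}
Suppose that the foliated manifold $(M,\F)$ carries a continuous proper
function $f:M\to[0,\infty)$ with no leafwise local maximum. Then the
parametric h-principle holds for every open, foliated invariant differential
relation over $M$.
\end{thm}

\begin{cor}\label{sympl}
Under the same hypothesis, every leafwise nondegenerate $2$-form can be
joined, through such forms, to a leafwise symplectic form.
\end{cor}

The proof of Theorem~\ref{old} in \cite{B} is the only one we know of. (The
later h-principle of Fernandes and Frejlich \cite{FF} lets the foliation
vary.) It compresses the sublevel sets of $f$ along a leafwise gradient onto
the stable set of the leafwise critical locus, and then applies an extension
theorem of Gromov \cite{Gv86}. Most of the work goes into controlling that
stable set. This takes a foliated Thom--Boardman stratification, finite
determinacy and real algebraic geometry to isolate the critical points in
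their leaves, and a Riemannian metric built by induction over the strata.

None of this is needed here, because we drop two requirements. Our isotopies
need not decrease $f$, and we allow the solution already obtained on a
sublevel set to change near the top of that set. All points of $M$, critical
or not, can then be treated by one construction in a coordinate chart. We
quote no h-principle and no result of \cite{B}: the proof relies only on
textbook facts such as cutoff functions, flows and tubular neighborhoods.

Several ideas are borrowed. Solving a relation near a hypersurface and
spreading the solution by a transverse flow is Gromov's method
\cite[Section~2.2]{Gv86}. Proposition~\ref{approx} is a form of the holonomic
approximation theorem of Eliashberg and Mishachev \cite{EM}, and the iterated
cosine wiggles of Lemma~\ref{stairs} are theirs. They also observe, in
reproving Gromov's h-principle on products $V\times\R$, that it suffices to
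wiggle in one fixed direction. Our proof of Proposition~\ref{approx} is
arranged differently from theirs: we treat only the classical ``mountain
path'' example (see for instance \cite{MT}) and get the general case by a
substitution. Finally, crossing a level by finitely many small bumps imitates
the bumping method of complex analysis \cite{AG}.

Section~\ref{defs} fixes the definitions and Section~\ref{outline} describes
the argument. Section~\ref{sapprox} exploits the openness of the relation and
Section~\ref{scaps} its invariance. Theorem~\ref{main} is proved in
Section~\ref{sproof}. The last two sections contain a class of examples and
the proof of Corollary~\ref{sympl}.

\section{H-principles}\label{defs}

The definitions are those of \cite{B}. Manifolds, foliations, fibrations and
isotopies are smooth, manifolds have no boundary, and $m=\dim M$. The word
\emph{near} means ``on some open neighborhood of''.

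\subsection{Differential relations}

Let $E\to M$ be a locally trivial fibration with fiber $F$, and let $E^k\to M$
be the bundle of $k$-jets of its local sections. An \emph{open differential
relation} is an open subset $\Omega\subset E^k$.

Let $S=[0,1]^d$ with $d\ge0$. By a \emph{family} we mean a continuous map
$\sigma:M\times S\to\Omega$ such that each $\sigma_s=\sigma(\cdot,s)$ is a
section of $E^k$. Write $\underline\sigma_s$ for the underlying section of
$E$. The family is \emph{holonomic} on an open set $H\subset M\times S$ if,
for each $s$, the section $\underline\sigma_s$ is $C^k$ on
$\{x;\,(x,s)\in H\}$ and $\sigma_s=j^k\underline\sigma_s$ there. For
$A\subset M$, \emph{holonomic near $A$} means holonomic near $A\times S$. As
$S$ is compact, the family is then holonomic on $U\times S$ for some open
$U\supset A$. A \emph{homotopy} $\sigma_{s,t}$ is a family parameterized by
$S\times[0,1]$. It is \emph{stationary} wherever it does not depend on $t$.

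\begin{dfn}
The \emph{parametric h-principle} for $\Omega$ is the following statement.
Let $S'$ be a union of faces of a cube $S$, and let $\sigma$ be a family such
that $\sigma_s$ is holonomic on $M$ for $s\in S'$. Then some homotopy,
stationary on $M\times S'$, joins $\sigma$ to a family holonomic on
$M\times S$.
\end{dfn}

The case $S'=\partial S$ says that $j^k$ is a weak homotopy equivalence from
the space of solutions of $\Omega$ to the space of its sections.

\subsection{Invariance}

An isotopy $\varphi_t$ of $M$, with $t\in[0,1]$ and $\varphi_0=\mathrm{Id}$,
is \emph{foliated} if it preserves $T\F$. An isotopy $\bar\varphi_t$ of $E$
covering $\varphi_t$ acts on local sections of $E$ by
$u\mapsto\bar\varphi_t^{-1}\circ u\circ\varphi_t$. It therefore acts on
$E^k$, and on sections of $E^k$. When $\Omega$ is \emph{foliated invariant},
every foliated isotopy has such a lift whose action preserves $\Omega$, and
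which is the identity over any open set where all the $\varphi_t$ are the
identity. (The definition in \cite{B} asks slightly more of the lift.) We
write $\varphi_t\cdot\sigma$ for the result of acting on each section of a
family $\sigma$. Thus:
\begin{enumerate}
\item[(I)] $\varphi_t\cdot\sigma$ is a homotopy starting at $\sigma$,
stationary outside the support of the isotopy. If $\sigma$ is holonomic on
$H$, then $\varphi_t\cdot\sigma$ is holonomic on
$(\varphi_t\times\mathrm{Id}_S)^{-1}(H)$.
\end{enumerate}
We shall apply (I) only to flows of compactly supported vector fields tangent
to $\F$. These map each leaf to itself, so they are foliated.

\section{Outline of the proof}\label{outline}

Put $M_c=\{f\le c\}$. We want to pass from a family holonomic near
$M_{c-\eps}$ to one holonomic near $M_{c+\eps}$.

Let $f(x)=c$. A short segment in the leaf of $x$, which we picture as
vertical, leads up to a point where $f>c$. Around this segment we place a cup,
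that is, a disk transverse to the vertical direction which passes below $x$
and has its mouth in the region $\{f>c\}$. Since $\Omega$ is open, the family
can be made holonomic near a wiggled copy of the cup
(Proposition~\ref{approx}). Since $\Omega$ is invariant, a thin layer along
the inner wall can then be stretched upwards until it fills the cup
(Proposition~\ref{fill}). This gains a neighborhood of $x$. The stretching may
destroy holonomy, but only beyond the mouth, which lies outside $M_{c+\eps}$
when $\eps$ is small.

Finitely many cups cover the level $f^{-1}(c)$, and we fill them one after the
other. Their mutual position is irrelevant, since no step loses anything
inside $M_{c+\eps}$.

\section{Holonomic approximation}\label{sapprox}

Points of $\R^m$ are written $x=(x',x_m)$, with $x'=(x_1,\dots,x_{m-1})$. We
first show that, near a suitable graph, the identity map is close to a map
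with small derivatives.

\begin{lem}\label{stairs}
For every $\eps>0$ there are a smooth function $g:\R^{m-1}\to\R$, an open
neighborhood $W\subset\{|x_m|<\eps\}$ of its graph, and a smooth map
$p=(p_1,\dots,p_m):W\to\R^m$ such that, on $W$,
\[
|p_i-x_i|\le\eps\quad\text{and}\quad|\partial^\gamma p_i|\le\eps
\qquad(1\le i\le m,\ \ 1\le|\gamma|\le k).
\]
\end{lem}

\begin{proof}
For positive numbers $N_1,\dots,N_{m-1}$, to be chosen below, set
\[
\tau_1=2x_m/\eps,\qquad \tau_{i+1}=4\,(\tau_i-\cos\pi N_ix_i),\qquad
W=\{|\tau_m|<2\}.
\]
The zero set of $\tau_m$ is the graph of
$g(x')=\frac\eps2\sum_{i<m}4^{1-i}\cos\pi N_ix_i$. The inequality
$|\tau_{i+1}|<2$ reads
\begin{equation}\label{band}
|\tau_i-\cos\pi N_ix_i|<1/2,
\end{equation}
and implies $|\tau_i|<2$. So on $W$ we have \eqref{band} for all $i<m$, and
also $|x_m|<\eps$.

Fix a smooth $\rho:\R\to[0,1]$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$
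on $[\frac12,\infty)$. Put $p_m=0$, and for $i<m$ put
\[
p_i=\frac{j+\rho\big((-1)^{j+1}\tau_i\big)}{N_i}
\qquad\text{on }W\cap\{j\le N_ix_i\le j+1\},\quad j\in\mathbb Z .
\]
Near a point of $W$ where $N_ix_i=j$, we have $(-1)^j\tau_i>\frac12$ by
\eqref{band}, so the formulas with indices $j-1$ and $j$ both give the
constant $j/N_i$. Hence $p_i$ is well defined and smooth.

We have $|p_i-x_i|\le1/N_i$ and $|\partial^\gamma p_i|\le C_i/N_i$, where
$C_i\ge1$ bounds the derivatives of orders $1$ to $k$ of $\rho(\pm\tau_i)$ on
$\R^m$. Such a bound exists because each derivative of positive order of
$\rho$ or $\tau_i$ is bounded. Like $\tau_i$, it depends on
$N_1,\dots,N_{i-1}$ but not on $N_i,\dots,N_{m-1}$. We may therefore choose
$N_i\ge C_i/\eps$ successively for $i=1,\dots,m-1$.
\end{proof}

\begin{prop}\label{approx}
Let $\Omega$ be open, let $O\subset M$ be an open set identified with $\R^m$,
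and let $\sigma$ be a family holonomic near a closed set $Y\subset M\times S$.
There are a smooth function $g:\R^{m-1}\to(-1,1)$ and a homotopy, stationary
near $Y$ and outside $O\times S$, from $\sigma$ to a family holonomic near
\[
\Gamma=\{x\in O;\ |x'|\le2,\ x_m=g(x')\}.
\]
\end{prop}

\begin{proof}
The homotopy will be stationary outside $K\times S$, where
$K=\{|x'|\le3,\ |x_m|\le1\}$. So we may assume that $M=\R^m$, and hence that
$E=\R^m\times F$.

Suppose first that $F=\R^q$. We regard a jet at $x$ as the vector of its
partial derivatives, indexed by the multi-indices $\alpha$ with
$|\alpha|\le k$. By compactness there is a $\delta>0$ such that, for
$(x,s)\in K\times S$, every jet at $x$ within $2\delta$ of $\sigma_s(x)$ lies
in $\Omega$.

Let $\chi$ be a smooth function on $\R^m\times S$, equal to $1$ near $Y$ and
supported in an open set on which $\sigma$ is holonomic. The maps
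$w_s=\chi(\cdot,s)\,\underline\sigma_s$ are $C^k$, and $\sigma-j^kw$ is
continuous on $\R^m\times S$ and vanishes near $Y$. Choose a smooth map
$a=(a_\alpha)_{|\alpha|\le k}$ on $\R^m\times S$, also vanishing near $Y$,
such that
\begin{equation}\label{smoothing}
|\sigma-j^kw-a|<\delta\quad\text{on }K\times S.
\end{equation}
Consider the Taylor polynomials
\[
P_s(y,x)=\sum_{|\alpha|\le k}a_\alpha(y,s)\,\frac{(x-y)^\alpha}{\alpha!},
\qquad\text{so that}\quad(\partial_x^\alpha P_s)(x,x)=a_\alpha(x,s).
\]
For $0<\eps<1$, take $g$, $W$ and $p$ from Lemma~\ref{stairs}, and define
\[
u_s(x)=w_s(x)+P_s(p(x),x),\qquad x\in W.
\]
By the chain rule, $\partial^\alpha[P_s(p(x),x)]$ equals
$(\partial^\alpha_xP_s)(p(x),x)$ plus finitely many terms, each the product of
a derivative of $P_s$ at $(p(x),x)$ with one or more factors
$\partial^\gamma p_i$, $1\le|\gamma|\le k$. For $x\in K\cap W$, the point
$(p(x),x)$ is within $\sqrt m\,\eps$ of $(x,x)$, and so stays in a compact set
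independent of $\eps$. Hence
\begin{equation}\label{error}
|j^ku-j^kw-a|\le C\eps\quad\text{on }(K\cap W)\times S,
\end{equation}
with $C$ independent of $\eps$.

Fix $\eps$ so that $C\eps<\delta$, and so that $\sqrt m\,\eps$ is less than
the distance from the compact set $Y\cap(K\times S)$ to the support of $a$. By
\eqref{smoothing} and \eqref{error}, $|j^ku-\sigma|<2\delta$ on
$(K\cap W)\times S$. Near any point of $Y$ in this set we have $a(p(x),s)=0$,
hence $j^ku=j^kw=\sigma$. Now let $\beta:\R^m\to[0,1]$ be smooth, equal to $1$
near $\Gamma$, with compact support in $K\cap W$. The required homotopy is
\[
\sigma_{s,t}=\sigma_s+t\beta\,(j^ku_s-\sigma_s).
\]

For a general fiber, embed $F$ in some $\R^q$ and let $\nu:V\to F$ be a smooth
retraction of an open neighborhood. Composition with $\nu$ defines a
continuous map $\nu_*:J^k(\R^m,V)\to J^k(\R^m,F)$, which fixes $\sigma$ and
takes holonomic sections to holonomic sections. Apply the previous case to the
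open relation $\nu_*^{-1}(\Omega)$, and compose the resulting homotopy with
$\nu_*$.
\end{proof}

\section{Leafwise stretching}\label{scaps}

From now on $\Omega$ is open and foliated invariant. Fix a closed set
$S''\subset S$. A family is \emph{admissible} if it is holonomic near
$M\times S''$, and a \emph{deformation} is a homotopy through admissible
families.

\begin{dfn}
A \emph{vertical chart} is an open set $O\subset M$, identified with $\R^m$ in
such a way that $\partial/\partial x_m$ is tangent to $\F$. Its \emph{body}
$B$ and its \emph{cap} $Q$ are
\[
B=\{x\in O;\ x_m\le3-|x'|^2\},\qquad Q=B\cap\{x_m\ge1\}.
\]
\end{dfn}

In these coordinates the cup of Section~\ref{outline} has been flattened into
the hyperplane $x_m=0$, and the region beyond its mouth is $O\setminus B$.

\begin{prop}\label{fill}
Let $O$ be a vertical chart and $A\subset M$ a closed set with
$A\cap O\subset B$. Every admissible family holonomic near $A$ has a
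deformation, stationary outside $O$, to a family holonomic near $A\cup Q$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{approx} with $Y=(A\times S)\cup(M\times S'')$. After
this deformation, the family $\sigma$ is holonomic on $U\times S$ for some
open set $U\supset A\cup\Gamma$. Let $h(x)=x_m-g(x')$ be the height above the
graph of $g$, and let
\[
R=B\cap\{h\ge0\}.
\]
Since $|g|<1$, the set $R$ is compact and contains $Q$, and on $R$ we have
$|x'|\le2$ and $h<4$. In particular $R\cap\{h=0\}\subset\Gamma$, so
$R\cap\{h\le\eta\}\subset U$ for some $\eta>0$.

Let $\zeta:M\to[0,1]$ be smooth, equal to $1$ on $R\cap\{h\ge\eta\}$, with
compact support in $\{x\in O;\,h>0\}$. Let $\varphi_t$ be the flow of
$-4\zeta\,\partial/\partial x_m$. A point of $R$ moves downwards without
crossing $\{h=0\}$, so it stays in $R$. Its speed is $4$ as long as
$h\ge\eta$. Therefore
\[
\varphi_1(R)\subset R\cap\{h\le\eta\}\subset U .
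\]
Because $A\cap O\subset B$, a point of $A\setminus R$ lies either outside $O$
or in $\{h<0\}$. It is thus fixed by the flow and remains in $U$. Hence
$A\cup Q\subset\varphi_1^{-1}(U)$, and by (I) the homotopy
$\varphi_t\cdot\sigma$ is a deformation with the required properties.
\end{proof}

The next lemma is the only place where the absence of leafwise local maxima is
used.

\begin{lem}\label{chart}
Let $f:M\to\R$ be continuous, and suppose that $x$ is not a leafwise local
maximum of $f$. Every neighborhood of $x$ contains a vertical chart $O$ such
that $x$ is interior to its cap and $\inf_{O\setminus B}f>f(x)$.
\end{lem}

\begin{proof}
In the given neighborhood, take a foliation chart with convex image centered
at $x$. The plaque of $x$ contains a point $y$ with $f(y)>f(x)$. After a
linear change, we have coordinates $(z',z_m)$ in which $x=(0,0)$, $y=(0,1)$,
and $\partial/\partial z_m$ is tangent to $\F$. Choose $b$ with
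$f(x)<b<f(y)$. For small $r\in(0,1)$ the tube
\[
O=\{|z'|<r,\ -r<z_m<1+r\}
\]
lies in the chart, and $f>b$ on its part where $z_m>1-r$. Reparameterizing the
two factors separately, we may assume that $O=\R^{m-1}\times\R$, that
$x=(0,2)$, and that $f>b$ where $z_m>3$. The coordinates $(z',\,z_m-|z'|^2)$
now make $O$ a vertical chart. Its body is $\{z_m\le3\}$, and $x$ is interior
to its cap.
\end{proof}

\section{The proof}\label{sproof}

Let $f$ be as in Theorem~\ref{main}, and recall that $M_c=\{f\le c\}$.

\begin{lem}\label{level}
For each $c\in\R$ there is an $\eps=\eps(c)>0$ such that every admissible
family holonomic near $M_{c-\eps}$ has a deformation, stationary on $M_{c-1}$,
to a family holonomic near $M_{c+\eps}$.
\end{lem}

\begin{proof}
The level $f^{-1}(c)$ is compact. By Lemma~\ref{chart} it is covered by the
interiors of the caps $Q_1,\dots,Q_l$ of vertical charts
$O_i\subset\{f>c-1\}$, whose bodies $B_i$ satisfy
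$\inf_{O_i\setminus B_i}f>c$. Since $f$ is proper, for small $\eps>0$ we have
\[
f^{-1}([c-\eps,c+\eps])\subset Q_1\cup\dots\cup Q_l
\qquad\text{and}\qquad M_{c+\eps}\cap O_i\subset B_i\ \text{ for all }i.
\]
Consider the closed subsets $A_0=M_{c-\eps}$ and
$A_i=A_{i-1}\cup(Q_i\cap M_{c+\eps})$ of $M_{c+\eps}$. By the second
inclusion, $A_{i-1}\cap O_i\subset B_i$. So Proposition~\ref{fill} deforms an
admissible family holonomic near $A_{i-1}$ into one holonomic near $A_i$,
without changing it outside $O_i$. By the first inclusion, $A_l=M_{c+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be a family with $\sigma_s$ holonomic for $s\in S'$. Being a
union of faces, $S'$ is a retract of a closed neighborhood in $S$. Extend the
retraction to a continuous map $\kappa:S\to S$. The homotopy
$\sigma_{(1-t)s+t\kappa(s)}$ is stationary for $s\in S'$, and ends at a family
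holonomic for all $s$ near $S'$. We may therefore assume that $\sigma$ is
admissible for some closed neighborhood $S''$ of $S'$.

Let $j\ge-1$ be an integer. By Lebesgue's covering lemma, $[j,j+1]$ can be cut
into finitely many intervals, each contained in $(c-\eps(c),c+\eps(c))$ for
some $c\in[j,j+1]$. Apply Lemma~\ref{level} once for each of them, in
increasing order. This shows that an admissible family holonomic near $M_j$
has a deformation, stationary on $M_{j-1}$, to a family holonomic near
$M_{j+1}$.

Start from $\sigma$ and $M_{-1}=\emptyset$, and perform these deformations in
succession, the one of index $j$ during the time interval $[t_j,t_{j+1}]$,
where $t_j=1-2^{-j-1}$. On the open set $\{f<j-1\}$, the resulting
$\sigma_{s,t}$ is holonomic and independent of $t$ for $t_j\le t<1$. These
open sets exhaust $M$. Hence $\sigma_{s,t}$ extends continuously to $t=1$, and
it is holonomic on $M$ whenever $t=1$ or $s\in S''$.

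Finally, let $\lambda:S\to[0,1]$ be continuous, equal to $0$ on $S'$ and to
$1$ outside $S''$. The homotopy $\sigma_{s,\lambda(s)t}$ is stationary for
$s\in S'$ and joins $\sigma$ to a holonomic family.
\end{proof}

Theorem~\ref{old} is a special case of Theorem~\ref{main}.

\begin{rmk}\label{smooth}
All the auxiliary data in the construction are smooth in $x$. So if the
sections $\sigma_s$ are of class $C^{r-k}$, with $k\le r\le\infty$, the maps
$w_s$ and $u_s$ in Proposition~\ref{approx} are $C^r$ and every $\sigma_{s,t}$
is $C^{r-k}$. The solutions obtained are then $C^r$.
\end{rmk}

\section{Examples}

Whether fibrations with open fibers are open foliated manifolds is left
undecided in \cite[Section~7]{B}, where the h-principle for them is noted to
hold for a separate reason. As $f$ is now allowed to have corners, they are
covered directly by Theorem~\ref{main}.

\begin{lem}
Let $\pi:M\to N$ be a locally trivial fibration whose fiber $L$ has no compact
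component. The foliation by the components of the fibers satisfies the
hypothesis of Theorem~\ref{main}.
\end{lem}

\begin{proof}
It is classical that $L$ carries a proper Morse function
$\phi:L\to[1,\infty)$ without local maxima. Let $(\lambda_i)$ be a locally
finite partition of unity on $N$, with compact supports contained in
trivializing open sets $V_i$, and let $\phi_i$ be the function induced by
$\phi$ on $\pi^{-1}(V_i)\cong V_i\times L$. With $\psi:N\to[0,\infty)$
continuous and proper, put
\[
f=\psi\circ\pi+\max_i\,(\lambda_i\circ\pi)\,\phi_i .
\]
This function is continuous. If the index $i$ realizes the maximum at $x$,
then $\lambda_i(\pi(x))>0$, so $f>f(x)$ at the points of the fiber where
$\phi_i>\phi_i(x)$. Thus $f$ has no leafwise local maximum. The compact set
$\{\psi\le c\}$ meets only a finite number $l$ of the supports. If
$f(x)\le c$, one of the corresponding $\lambda_i$ is at least $1/l$ at
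$\pi(x)$, and then $\phi_i(x)\le lc$. So $\{f\le c\}$ lies in a finite union
of compact sets, and $f$ is proper.
\end{proof}

\section{Application to Poisson geometry}

Regular Poisson structures with symplectic foliation $\F$ correspond to
leafwise symplectic forms, that is, to nondegenerate sections of
$\Lambda^2T^*\F$ which are closed for the leafwise differential $d_\F$.

\begin{proof}[Proof of Corollary~\ref{sympl}]
We follow \cite[Section~8]{B}. Take $E=T^*\F$. The formula
$D(j^1\alpha(x))=d_\F\alpha(x)$ defines a surjective morphism of vector
bundles $D:E^1\to\Lambda^2T^*\F$. The preimage $\Omega$ of the nondegenerate
forms is open. It is foliated invariant because pull-back by a foliated
isotopy commutes with $d_\F$. A right inverse of $D$ lifts the given $2$-form
to a section of $\Omega$. Theorem~\ref{main} and Remark~\ref{smooth} join this
section, through smooth sections of $\Omega$, to some $j^1\alpha$. The image
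of this homotopy under $D$ consists of nondegenerate forms and ends at the
leafwise symplectic form $d_\F\alpha$.
\end{proof}

The refinements in \cite[Section~8]{B}, with parameters and a prescribed
leafwise cohomology class, use the openness of $(M,\F)$ only through
Theorem~\ref{old}. They too hold under the hypothesis of Theorem~\ref{main}.

\end{document}
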